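\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Or}{\mathrm{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Nonpersistence of resonant elliptical caustics\\
       without elliptic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A caustic of a billiard table is resonant when the trajectories tangent to it
close up. Pinto-de-Carvalho and Ram\'{\i}rez-Ros showed that the resonant
elliptical caustics of a noncircular ellipse are destroyed by every perturbation
whose first-order term in elliptic coordinates is entire, unless that term is
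constant or, for even periods, has a $\pi$-antiperiodic derivative.
We give a short, self-contained proof of their theorem.
It needs no twist maps, action-angle variables or elliptic functions.
We continue the vertices of the closed trajectories into the unit disc by solving
a quadratic equation, and the maximum principle shows that two vertices can reach
the centre together only if they differ by a rigid rotation.
\end{abstract}

\section{Introduction and main result}

In Birkhoff's billiard problem, a particle travels along chords of a closed convex
curve and reflects off it like a ray of light.
A \emph{caustic} is a curve whose tangent lines are reflected into tangent lines.
A convex caustic is \emph{$(m,n)$-resonant} if each trajectory tangent to it closes
after $n$ reflections and $m$ turns.
Here and below, $m$ and $n$ are coprime and $1\le m<n/2$.
The book~\cite{Tabachnikov} covers this background.

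Resonant caustics are not expected to survive a deformation of the table,
but this can be hard to verify for a given deformation.
Ram\'{\i}rez-Ros~\cite{RR} found a criterion for circular tables in terms of
Fourier coefficients.
Pinto-de-Carvalho and Ram\'{\i}rez-Ros~\cite{PR} then treated noncircular ellipses.
Their proof has three main ingredients: a Melnikov theory for resonant invariant
curves of twist maps; the parametrization of Chang and Friedberg~\cite{CF},
which turns the elliptic billiard into a translation;
and the periods, poles and residues of the Jacobi functions.
The same parametrization underlies later work on the curvature flow~\cite{DDR}
and on the rigidity of ellipses~\cite{KS,Huang}.
Our purpose is to prove the theorem of~\cite{PR} without these three ingredients.

We first fix the notation.
The unperturbed table and its caustic are the confocal ellipses
\[
Q:\ \frac{x^2}{a^2}+\frac{y^2}{b^2}=1,\qquad
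C:\ \frac{x^2}{a^2-\lambda^2}+\frac{y^2}{b^2-\lambda^2}=1,\qquad
0<\lambda<b<a.
\]
Write $a=c\cosh\mu_0$ and $b=c\sinh\mu_0$, with $c=\sqrt{a^2-b^2}$.
The perturbed table $Q_\epsilon$ is parametrized by
\begin{equation}\label{eq:Perturbation}
\begin{aligned}
\gamma_\epsilon(\varphi)&=
\big(c\cosh\mu_\epsilon(\varphi)\cos\varphi,\
     c\sinh\mu_\epsilon(\varphi)\sin\varphi\big),\\
\mu_\epsilon(\varphi)&=\mu_0+\epsilon\mu_1(\varphi)+\Or(\epsilon^2),
\end{aligned}
\end{equation}
where $\mu_\epsilon(\varphi)$ is real, smooth in $(\epsilon,\varphi)$ and
$2\pi$-periodic in $\varphi$.
As in~\cite{PR}, an $(m,n)$-resonant caustic $C$ \emph{persists} if, for all small
$\epsilon$, the table $Q_\epsilon$ has an $(m,n)$-resonant convex caustic
$C_\epsilon=C+\Or(\epsilon)$.
We need this estimate only in the Hausdorff distance.

\begin{thm}[Pinto-de-Carvalho and Ram\'{\i}rez-Ros]\label{thm:Main}
Suppose that $C$ is $(m,n)$-resonant and that $\mu_1$ is entire.
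Then $C$ does not persist under the perturbation~\eqref{eq:Perturbation}
in either of the following cases:
\begin{enumerate}
\item $n$ is odd and $\mu_1$ is not constant;
\item $n$ is even and $\mu_1'$ is not $\pi$-antiperiodic, that is,
      $\mu_1'(\varphi+\pi)\not\equiv-\mu_1'(\varphi)$.
\end{enumerate}
\end{thm}

The proof has two steps.
The first shows that, if $C$ persists, then the sum of $\mu_1$ over the vertices is
the same for all closed trajectories tangent to $C$.
This condition is from~\cite{PR}.
We obtain it by differentiating a perimeter, which is a known argument;
see~\cite[\S4]{ADK} and~\cite[Proposition~2.1]{HK}.

The second step shows that the sum is not constant.
We keep the plan of~\cite{PR}, which goes back to~\cite{DR}, of finding a complex
singularity that the remaining terms cannot cancel.
What is new is the way cancellation is excluded.
Instead of computing the trajectories and locating their poles, we show in
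Lemma~\ref{lem:Rotation} that if two terms are singular together, then the
corresponding vertices differ by a constant angle.
This angle must be a multiple of $\pi$, because the ellipse is not a circle.
Only textbook facts about functions of one complex variable are used.

\begin{remark}
Complexifying Poncelet polygons is a classical idea; see~\cite{GH}, and~\cite{AST}
for applications to billiards.
Their link with function theory in the disc, through Blaschke products, is also well
known~\cite{DGM,HMPS}.
In particular, our complex trajectory through the centre of the disc satisfies
Mirman's recursion for the foci of Poncelet ellipses, recalled in~\cite[\S2]{HMPS}.
No result from these works is needed here.
\end{remark}

\begin{remark}
In a circular table, any two vertices differ by a constant angle, and
Lemma~\ref{lem:Rotation} fails.
This accounts for the different form of the criterion in~\cite{RR},
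which involves only the harmonics whose order is a multiple of $n$.
\end{remark}

The paper is arranged as follows.
Section~\ref{sec:Billiards} contains the perimeter argument, for any convex table.
Section~\ref{sec:Ellipse} describes the real and complex trajectories tangent to $C$.
Theorem~\ref{thm:Main} is deduced in Section~\ref{sec:BreakUp}.

\section{Persistence of resonant caustics in convex tables}
\label{sec:Billiards}

In this section, $\gamma_\epsilon$ may be any smooth family of counterclockwise
$2\pi$-periodic parametrizations of convex curves $Q_\epsilon$ with positive curvature.
Given a convex caustic $C_\epsilon$ inside $Q_\epsilon$, define
$T_\epsilon(\varphi)\in(\varphi,\varphi+2\pi)$ by requiring that the chord from
$\gamma_\epsilon(\varphi)$ to $\gamma_\epsilon(T_\epsilon(\varphi))$ touch $C_\epsilon$
and leave it on the left.
Then $T_\epsilon$ is an increasing homeomorphism of $\Rset$ that commutes with
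translation by $2\pi$, and its orbits are billiard trajectories.
The caustic is $(m,n)$-resonant when $T_\epsilon^n(\varphi)\equiv\varphi+2\pi m$.

Let $C=C_0$ be $(m,n)$-resonant, and write $\varphi_j=T_0^j(\varphi)$ for $j\in\Zset$,
so that $\varphi_{j+n}=\varphi_j+2\pi m$.
The \emph{subharmonic Melnikov potential} is
\[
L_1(\varphi)=\frac{\partial}{\partial\epsilon}\bigg|_{\epsilon=0}\
\sum_{j=0}^{n-1}|\gamma_\epsilon(\varphi_{j+1})-\gamma_\epsilon(\varphi_j)|.
\]

\begin{pro}\label{pro:Persistence}
If $C$ persists, then $L_1$ is constant.
\end{pro}

\begin{proof}
The direction of the tangent chord leaving $\gamma_\epsilon(\varphi)$ is the minimum of
$\arg(q-\gamma_\epsilon(\varphi))$ over $q\in C_\epsilon$, for a local branch of the
argument.
The caustics stay away from the boundary, so this minimum is Lipschitz in $\varphi$
and is $\Or(\epsilon)$-close to its value at $\epsilon=0$.
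The chord meets $Q_\epsilon$ transversally.
Hence $T_\epsilon$ is Lipschitz and $T_\epsilon=T_0+\Or(\epsilon)$ uniformly.
It follows that
\[
\Phi_\epsilon(\varphi)=
\big(\varphi,T_\epsilon(\varphi),\ldots,T_\epsilon^{n-1}(\varphi)\big)
\]
is Lipschitz in $\varphi$, and that $\Phi_\epsilon=\Phi_0+\Or(\epsilon)$.

Let $W_\epsilon(\psi_0,\ldots,\psi_{n-1})$ be the perimeter of the closed polygon with
vertices $\gamma_\epsilon(\psi_j)$.
By the reflection law, each $\Phi_\epsilon(\varphi)$ is a critical point of $W_\epsilon$.
The Lipschitz function $W_\epsilon\circ\Phi_\epsilon$ thus has zero derivative almost
everywhere, so it is a constant $\ell_\epsilon$.
Since $\Phi_0(\varphi)$ is critical for $W_0$, Taylor's formula gives
\[
\ell_\epsilon=W_\epsilon(\Phi_\epsilon(\varphi))
=\ell_0+\epsilon L_1(\varphi)+\Or(\epsilon^2).
\]
Therefore $L_1(\varphi)=\lim_{\epsilon\to0}(\ell_\epsilon-\ell_0)/\epsilon$
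for every $\varphi$.
\end{proof}

\section{Real and complex trajectories in elliptic tables}
\label{sec:Ellipse}

We return to the ellipses $Q$ and $C$, with $C$ being $(m,n)$-resonant.
For $0<\tau<\pi$, the chord from $\gamma_0(\sigma-\tau)$ to $\gamma_0(\sigma+\tau)$
has direction $(-a\sin\sigma,b\cos\sigma)$ and lies on the line
$(x/a)\cos\sigma+(y/b)\sin\sigma=\cos\tau$.
A line $\xi x+\eta y=h$ touches $C$ exactly when
$(a^2-\lambda^2)\xi^2+(b^2-\lambda^2)\eta^2=h^2$.
So the chord touches $C$ if and only if
\begin{equation}\label{eq:Tangency}
a^2b^2\sin^2\tau=\lambda^2(a^2\sin^2\sigma+b^2\cos^2\sigma).
\end{equation}

\begin{lem}\label{lem:Potential}
For the perturbation~\eqref{eq:Perturbation},
$L_1(\varphi)=2\lambda\sum_{j=0}^{n-1}\mu_1(\varphi_j)$.
\end{lem}

\begin{proof}
We have $\gamma_\epsilon=\gamma_0+\epsilon\mu_1\nu+\Or(\epsilon^2)$,
where $\nu(\varphi)=(b\cos\varphi,a\sin\varphi)$.
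By~\eqref{eq:Tangency}, the unit vector along a tangent chord is
\[
u=\frac{\lambda}{ab\sin\tau}\,(-a\sin\sigma,b\cos\sigma),
\qquad\text{whence}\qquad
\langle u,\nu(\sigma\pm\tau)\rangle=\pm\lambda.
\]
The $j$th side therefore contributes
$\lambda\mu_1(\varphi_{j+1})+\lambda\mu_1(\varphi_j)$ to $L_1(\varphi)$.
\end{proof}

In terms of double angles, condition~\eqref{eq:Tangency} reads
\begin{equation}\label{eq:Cosines}
\cos2\tau=\alpha\cos2\sigma+\beta,\qquad
\alpha=\frac{\lambda^2}{b^2}-\frac{\lambda^2}{a^2}\in(0,1),\qquad
\beta=1-\frac{\lambda^2}{a^2}-\frac{\lambda^2}{b^2}.
\end{equation}
Put $z=\rme^{\rmi(\sigma-\tau)}$ and $w=\rme^{\rmi(\sigma+\tau)}$, and multiply by $2zw$.
The condition becomes
\[
P(z,w):=(1-\alpha z^2)w^2-2\beta zw+z^2-\alpha=0.
\]
Note that $P(z,w)=P(w,z)=P(-z,-w)$.
If $z=\rme^{\rmi\varphi}$, the roots of $P(z,\cdot)$ are the two distinct points
$\rme^{\rmi\varphi_{\pm1}}$ of the unit circle.
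If $z=0$, they are $\pm\sqrt\alpha$.

Let $D=\{z\in\Cset:|z|\le1\}$.
A function will be called holomorphic at a point of $\partial D$ if it extends
holomorphically to a neighbourhood of that point.

\begin{lem}\label{lem:Disc}
If $z\in D$, then both roots of $P(z,\cdot)$ belong to $D$.
\end{lem}

\begin{proof}
The roots vary continuously with $z\in D$, since $1-\alpha z^2\ne0$, and they are
interior to $D$ when $z=0$.
If a root $w$ lies on $\partial D$, then so does $z$, because $P(w,z)=0$.
Hence no root can reach $\partial D$ while $|z|<1$.
\end{proof}

Each $z\in D$ thus has a \emph{complex trajectory} $(z_j)_{j\in\Zset}$ in $D$,
defined by $z_0=z$ and the rule that $z_{j-1}$ and $z_{j+1}$ are the two roots of
$P(z_j,\cdot)$, counted with multiplicity.
Indeed, once $z_1$ and $z_{-1}$ are labelled, the symmetry of $P$ supplies one root
at each further step, and the other is given by
\begin{equation}\label{eq:Vieta}
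z_{j-1}+z_{j+1}=\frac{2\beta z_j}{1-\alpha z_j^2}.
\end{equation}
Exchanging the labels of $z_1$ and $z_{-1}$ reverses the sequence,
so the unordered pair $\{z_j,z_{-j}\}$ depends only on $z$.
For $z=\rme^{\rmi\varphi}$ this pair is
$\{\rme^{\rmi\varphi_j},\rme^{\rmi\varphi_{-j}}\}$.

The discriminant of $P(z,\cdot)$ is a polynomial in $z$ that vanishes neither at $0$
nor on $\partial D$.
Let $\Sigma$ be the finite set of its zeros in $D$.
Near any point of $D\setminus\Sigma$ we can choose $z_{\pm1}$ holomorphic in $z$,
and then each $z_j$ is holomorphic by~\eqref{eq:Vieta}.
Consequently, \emph{a symmetric holomorphic expression in $z_j$ and $z_{-j}$ is a
single-valued holomorphic function of $z\in D\setminus\Sigma$, wherever it is defined.}

In particular, the products
\[
p_j(z)=z_jz_{-j}
\]
are holomorphic on $D\setminus\Sigma$.
Being bounded, they extend holomorphically to $D$.
They have modulus one on $\partial D$, and so have finitely many zeros.
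They are even, because $(-z_j)$ is a complex trajectory of $-z$.

\section{Break-up of resonant caustics under entire perturbations}
\label{sec:BreakUp}

In the variable $z=\rme^{\rmi\varphi}\in D$, an entire periodic function of $\varphi$
can be singular only at $z=0$.
The next lemma tells us which other vertices can arrive there together with $z_0$.

\begin{lem}\label{lem:Rotation}
If $0<j<n$ and $p_j(0)=0$, then $j=n/2$, and $z_j=z_{-j}=-z$ for all $z\in\partial D$.
\end{lem}

\begin{proof}
Since $p_j$ is even, $g(z)=p_j(z)/z^2$ is holomorphic on $D$.
On the boundary,
\[
g(\rme^{\rmi\varphi})=\rme^{\rmi\kappa(\varphi)},\qquad
\kappa(\varphi)=\varphi_j-2\varphi+\varphi_{-j},
\]
and $\kappa$ is real, continuous and $2\pi$-periodic.
By the argument principle, $g$ has no zeros.
The maximum principle, applied to $g$ and $1/g$, shows that $g$ is constant.
Hence $\kappa$ is constant.

The increments $d_l=\varphi_{(l+1)j}-\varphi_{lj}$ satisfy $d_l-d_{l-1}=\kappa$ and
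$d_{l+n}=d_l$, so they are all equal.
As $d_0+\cdots+d_{n-1}=2\pi mj$, we get
\[
\varphi_j=\varphi+\theta\quad\text{for all }\varphi\in\Rset,\qquad
\theta=2\pi mj/n.
\]
The tangent chords $(\varphi_0,\varphi_1)$ and $(\varphi_j,\varphi_{j+1})$ thus have
the same $\tau$, while their values of $\sigma$ differ by $\theta$.
Since $\alpha\neq0$, equation~\eqref{eq:Cosines} gives
$\cos(2\sigma+2\theta)=\cos2\sigma$.
Here $\sigma=(\varphi_0+\varphi_1)/2$ takes every real value, so $\theta\in\pi\Zset$.
As $m$ and $n$ are coprime, $n$ divides $2j$.
Therefore $j=n/2$ and $\theta=\pi m$, with $m$ odd.
\end{proof}

\begin{pro}\label{pro:Constant}
Let $\mu_1$ be entire, and suppose that $\sum_{j=0}^{n-1}\mu_1(\varphi_j)$ is a
constant $S$.
Then either $\mu_1$ is constant, or $n$ is even and
$\mu_1(\varphi)+\mu_1(\varphi+\pi)$ is constant.
\end{pro}

\begin{proof}
Write $\mu_1(\varphi)=F(\rme^{\rmi\varphi})$, with $F$ holomorphic on
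$\Cset\setminus\{0\}$ and real on $\partial D$.
Summing over each closed trajectory in both directions, we find
\[
\sum_{j=0}^{n-1}\big(F(z_j)+F(z_{-j})\big)=2S,\qquad z\in\partial D.
\]
Let $J$ be the set of indices $0\le j<n$ such that $p_j(0)=0$.
By Lemma~\ref{lem:Rotation}, either $J=\{0\}$, or $n$ is even and $J=\{0,n/2\}$.
Set $G(z)=F(z)$ in the first case, and $G(z)=F(z)+F(-z)$ in the second.
The same lemma gives, on $\partial D$,
\begin{equation}\label{eq:Identity}
2G(z)=2S-\sum_{0\le j<n,\ j\notin J}\big(F(z_j)+F(z_{-j})\big).
\end{equation}
Both sides are holomorphic on $D$ outside a finite set of interior points,
namely $\Sigma$ and the zeros of $p_0,\ldots,p_{n-1}$.
By the identity theorem, \eqref{eq:Identity} holds everywhere outside that set.

The right-hand side is holomorphic at $z=0$, because $0\notin\Sigma$ and
$z_jz_{-j}\neq0$ there for each $j\notin J$.
Hence $G$ extends holomorphically to $D$.
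Its imaginary part is harmonic and vanishes on $\partial D$, so $G$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Suppose that $C$ persists.
Then $\sum_{j=0}^{n-1}\mu_1(\varphi_j)$ is constant, by
Proposition~\ref{pro:Persistence} and Lemma~\ref{lem:Potential}.
If $n$ is odd, Proposition~\ref{pro:Constant} says that $\mu_1$ is constant.
If $n$ is even, each of its two alternatives implies
$\mu_1'(\varphi+\pi)\equiv-\mu_1'(\varphi)$.
\end{proof}

\end{document}
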